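\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Periodic Maps of Rational Surfaces]{Periodic Maps of Rational Surfaces Are Quasi-Simple up to the Canonical Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a holomorphic or anti-holomorphic automorphism of finite order of a rational surface is determined up to deformation by its diffeomorphism type together with the canonical class. This extends to all periods the theorem of Degtyarev and Kharlamov on real structures. The canonical class cannot be omitted once the holomorphic part of the action has order at least three, and the statement does not extend to arbitrary finite groups.
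\end{abstract}

\maketitle

\section{Introduction}

A real structure on a complex surface is an anti-holomorphic map of period two. On rational surfaces such maps are \emph{quasi-simple}: by a theorem of A.~Degtyarev and V.~Kharlamov~\cite{DK}, two of them are deformation equivalent as soon as they are conjugate by a diffeomorphism. Here we consider holomorphic and anti-holomorphic maps of any finite period. We show that two such maps of rational surfaces are deformation equivalent if and only if they are conjugate by a diffeomorphism preserving the canonical class. We also show that the two natural strengthenings of this statement, omitting the canonical class and allowing all finite groups, are false.

Quasi-simplicity is known for several other classes of real surfaces, for example minimal ruled ones (J.-Y.~Welschinger~\cite{We}), and it fails for surfaces of general type (V.~Kharlamov and Vik.~Kulikov~\cite{KK}). For finite groups of holomorphic and anti-holomorphic maps the question was posed, and studied for $K3$-surfaces, by Degtyarev, I.~Itenberg, and Kharlamov~\cite{DIK}. Finite groups acting on rational surfaces have mostly been classified up to birational equivalence, see~\cite{DI}. The closest result on their smooth classification that we know is due to W.~Chen~\cite{Ch2}. Completing the work of D.~Wilczy\'nski, he treated homologically trivial holomorphic cyclic actions on geometrically ruled rational surfaces. We borrow from~\cite{Ch2} the idea of detecting invariant curves by equivariant gauge theory. The canonical and fiber classes of minimal symplectic $G$-conic bundles are studied in~\cite{CLW}. Our first series of counterexamples is modeled on the partial flips of circle actions of T.~Holm, L.~Kessler, and S.~Tolman~\cite{HKT}.

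The overall scheme, which is to find a common minimal model and then to permute its fixed components, is that of~\cite{DK}. The main new difficulty is that a holomorphic symmetry may force curves of arbitrary negative square, which no equivariant deformation removes. We overcome it by combining Seiberg--Witten theory with the Sarkisov program. This step works for every finite group.

\section{Main Result}

\subsection{Basic definitions}
Fix a finite group $G$ and a subgroup $G_0$ of index at most two. A \emph{$G$-surface} is a smooth complex rational surface with a faithful action of~$G$ in which the elements of $G_0$ are holomorphic and the others are anti-holomorphic. A \emph{deformation} is a proper holomorphic submersion over a disk with such an action on the total space, where $G_0$ acts trivially on the disk and the other elements act by conjugation. Two $G$-surfaces are \emph{deformation equivalent} if they are joined by a chain of invariant fibers of deformations and equivariant isomorphisms. By the equivariant Kuranishi theorem, any smooth path of invariant complex structures gives such a chain.

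The group $G$ acts on $\Pic X=H^2(X;\Z)$ via its action on divisors, and it fixes the canonical class~$K$. A \emph{$K$-diffeomorphism} is an equivariant diffeomorphism $f\colon X\to X'$ with $f^*K_{X'}=K_X$. It preserves the orientation, since $K^2$ and the signature of a rational surface never vanish together. A deformation induces a $K$-diffeomorphism.

\begin{theorem}[Main theorem]\label{main}
Let $G$ be cyclic. Two $G$-surfaces are deformation equivalent if and only if they are $K$-diffeomorphic.
\end{theorem}

A \emph{Mori structure} $X\to Y\to S$ is an equivariant birational morphism onto a $G$-surface $Y$ of one of two kinds. Either $S$ is a point and $Y$ is a Del Pezzo surface with $\Pic(Y)^G$ of rank~$1$, or $Y\to S=\PP^1$ is an equivariant conic bundle with $\Pic(Y)^G$ of rank~$2$. In the latter case $F$ denotes the fiber class. The \emph{exceptional classes} $E_i$ of $X\to Y$ are the total transforms of the exceptional curves of the successive blow-ups. Every $G$-surface has a Mori structure with $Y$ $G$-minimal (see \cite{Is1,DI}; anti-holomorphic maps play the role of Galois automorphisms).

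Call $X$ \emph{generic} if, for each $L\in\Pic X$, the number $h^0(L)$ is constant under sufficiently small $G_0$-equivariant deformations. Any $G$-surface can be deformed to a generic one, see~\S\ref{s-generic}.

\begin{theorem}[Minimal models]\label{mori}
Let $G$ be any finite group, and let $f\colon X\to X'$ be a $K$-diffeomorphism with $X$ generic. For each Mori structure $X'\to Y'\to S'$ there is a Mori structure $X\to Y\to S$ with $S\cong S'$ such that $f$ identifies the exceptional classes and, if $S=\PP^1$, the fiber classes. The orbits of exceptional classes can be contracted in the same order on $X$ and on~$X'$.
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
\textup{(1)} Let $G$ be cyclic with $|G_0|\ge3$. There are arbitrarily large sets of equivariantly diffeomorphic $G$-surfaces no two of which are deformation equivalent, even up to complex conjugation.

\textup{(2)} For $G_0=\Z_3\times\Z_9$ and $G=G_0\rtimes\Z_2$, there are two $K$-diffeomorphic $G$-surfaces that are deformation equivalent as $G_0$-surfaces but not as $G$-surfaces.
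\end{theorem}

\begin{remark}
For real structures the condition on $K$ is superfluous by~\cite{DK}, and we quote that result in this case. We do not determine whether it is superfluous when $|G_0|=2$, nor whether Theorem~\ref{main} holds for noncyclic groups acting holomorphically. Unlike~\cite{DK}, our proof uses the smooth structure and makes no claim about homeomorphisms.
\end{remark}

\subsection{Plan of the proof}
In Section~\ref{s-models} we prove Theorem~\ref{mori} and show that $f$ induces a bijection $\psi$ between the fixed components of the two minimal models. In Sections~\ref{s-conic} and~\ref{s-other} we join these models by a deformation inducing~$\psi$. In Section~\ref{s-proof} we lift it to the original surfaces. Theorem~\ref{sharp} is proved in Section~\ref{s-examples}.

\subsection{More notation}\label{s-notation}
Let $H\to G$ be a homomorphism of finite groups, and let $H_0$ be the preimage of~$G_0$. An \emph{$H$-bundle} is a holomorphic line bundle with a lift of the action of $H$, anti-linear outside~$H_0$. Since $H^1(\OO)=H^2(\OO)=0$, the holomorphic and topological classifications of $H$-bundles agree. Hence an equivariant diffeomorphism gives a bijection $L\mapsto L'$ between them. We regard $\chi(L)$ as a virtual representation of~$H_0$. Recall that a representation of $H$ by linear and anti-linear maps is determined by its restriction to~$H_0$. If $G$ is cyclic, each invariant class is that of a $\tilde G$-bundle, where $\tilde G$ is cyclic of order~$2|G|$.

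For $k\in G$, holomorphic or not, a \emph{$k$-linear bundle} is a topological complex line bundle with a $\C$-linear lift of $k$ of finite order. Its \emph{weight} is the scalar by which $k$ acts on the fiber over a fixed point. It is locally constant on~$X^k$.

For $G$ cyclic, let $\CS(X)$ be the set of connected components of the sets $X^k$, $k\ne1$. If $k$ is anti-holomorphic and $k^2\ne1$, then at a fixed point of $k$ the map $k^2$ has eigenvalues $\nu,\bar\nu\ne1$, and $k$ preserves no complex tangent line. If $G$ contains a real structure, it is unique and $|G_0|$ is odd. Thus each member of $\CS(X)$ is a point, a smooth complex curve, or a component of the real part. Moreover:
\begin{equation}\label{strata}
\text{in each component of $X^H$, the set of points with stabilizer $H$ is connected.}
\end{equation}
Indeed, if this set is nonempty, its complement has real codimension at least two.

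\section{Common Minimal Models}\label{s-models}

Throughout, $f\colon X\to X'$ is a $K$-diffeomorphism. We use it to identify the Picard groups, and we identify classes on a blow-down with their pull-backs.

\subsection{Invariant curves}

\begin{lemma}\label{index}
One has $\chi(L)=\chi(L')$ for each $H$-bundle~$L$. The map $f$ preserves the eigenvalues of holomorphic elements at their fixed points and the complex orientations of their fixed curves.
\end{lemma}

\begin{proof}
The canonical $G_0$-equivariant $\mathrm{Spin}^c$-structures of $X$ and $X'$ differ by a topologically trivial $G_0$-bundle, that is, by a character. Both have index $\chi(\OO)=1$, so the character is trivial. The first assertion now follows from the invariance of the index. The negative spinor bundle is $TX$, which gives the eigenvalues. Along a curve fixed by $k\ne1$, the positive spinor bundle $\OO\oplus K^{-1}$ has a unique line on which $k$ acts trivially. This line determines the orthogonal complex structure on $TX$, and hence the orientation of the curve.
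\end{proof}

We need two facts about the Seiberg--Witten equations for the canonical $\mathrm{Spin}^c$-structure twisted by an $H$-bundle $L$, where $H\subset G_0$. As $b_1=0$ and $b_+=1$, there are two chambers, labeled by the two halves of the positive cone.
\begin{itemize}
\item The $H$-invariant solutions are the solutions on the orbifold $X/H$. Their moduli space has virtual dimension $2\dim\chi(L)^H-2$. If this number is nonnegative, the invariants in the two chambers differ by~$\pm1$ (see~\cite{Ch1}, and also~\cite{Ba}).
\item For a K\"ahler metric and a perturbation by a large multiple of the K\"ahler form, the existence of a solution implies $H^0(L)\ne0$ in one chamber and $H^0(K-L)\ne0$ in the other (see, e.g.,~\cite{OT}).
\end{itemize}

\begin{lemma}\label{sw}
The map $f$ preserves the positive cone containing the ample classes. If $H^0(X,L)\ne0$ and $\dim\chi(L)^H>0$, then $H^0(X',L')\ne0$.
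\end{lemma}

\begin{proof}
Since $H^0(K)=0$, we have $H^0(K-L)=0$. So the invariant of $X$ vanishes in the second chamber and is nonzero in the first. If $f$ reversed the cone, it would interchange the chambers, and the case $L=\OO$ would give $H^0(K_{X'})\ne0$. Thus $f$ preserves the chambers, and $H^0(L')\ne0$.
\end{proof}

In particular, taking $H=1$, exceptional classes and fiber classes of either surface are effective on the other.

\subsection{Generic surfaces}\label{s-generic}
Since $H^2(T_X)=0$, the base of the Kuranishi family is smooth. Its $G_0$-fixed locus is a complex manifold $U$, and its $G$-fixed locus is $U$ or a real form of~$U$. The numbers $h^0(L)$ jump on countably many proper analytic subsets of~$U$. By openness of versality, a very general point of the $G$-fixed locus is a generic surface. An equivariant blow-down $Z$ of a generic surface is generic, because the blow-up centers extend over any equivariant deformation of~$Z$.

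\begin{lemma}\label{curves}
Let $X$ be generic, $X\to Z$ an equivariant birational morphism to a $G$-surface, and $D\subset Z$ the $G$-orbit of an irreducible curve, with $D^2<0$. Assume that
\begin{enumerate}
\item $D$ is disjoint from a smooth rational curve $R$ with $R^2\ge0$, or
\item $K_Z^2>0$.
\end{enumerate}
Then $H^1(\OO_Z(D))^{G_0}=0$, and the class of $D$ is effective on~$X'$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{sw}. One has $H^1(\OO_Z(D))=H^1(\OO_D(D))$. Let $\mathcal T$ be the kernel of $T_Z\to\OO_D(D)$. The cokernel has finite support. Hence, if $H^2(\mathcal T)=0$, the map $H^1(T_Z)\to H^1(\OO_D(D))$ is onto. This map is the obstruction to deforming $D$, so it vanishes on $G_0$-invariants by genericity. It therefore suffices to show that $H^0(\mathcal T^\vee\otimes K_Z)=0$.

In case (1), deformations of $R$ cover an open part of $Z$ and miss~$D$. On each of them our sheaf is $\Omega^1_Z\otimes K_Z$, a sum of negative line bundles.

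In case (2), note that all components of $D$ meet $D$ negatively, so their intersection matrix is negative definite. If $K_ZD<0$, they are disjoint $(-1)$-curves and $H^1(\OO_D(D))=0$. If $K_ZD=0$, they form an $ADE$ configuration. If $K_ZD>0$, then $h^0(-K_Z-D)=h^0(-K_Z)\ge2$, whence $h^1(\OO_D)=h^0(K_Z+D)=0$. In the last two cases $D$ has simple normal crossings, so $\mathcal T^\vee=\Omega^1_Z(\log D)$. This sheaf has no sections, since the components of $D$ are linearly independent. As $-K_Z$ is effective, neither has $\mathcal T^\vee\otimes K_Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{mori}}
We follow the untwisting procedure of the Sarkisov program (cf.~\cite{Is2}), with an ample class of $X'$ in place of a mobile linear system. Terms containing $F$ or $F'$ are omitted when the base is a point. Choose an invariant ample $\mathbb Q$-class on $X'$ of the form
\[
A=-K_{Y'}+aF'-\sum\varepsilon_jE'_j,\qquad a>0,\quad 0<\varepsilon_j<1.
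\]
By Lemmas~\ref{sw} and~\ref{curves}, $A$ is positive on each curve of a blow-down $Z$ of $X$ whose orbit satisfies (1) or~(2). (For an orbit with $D^2\ge0$ this is the Hodge index theorem.) Let $A_Z$ be the push-forward of~$A$. It lies in the positive cone.

Given a Mori structure on $X$, put $M=-K_Y$ if $S$ is a point and $M=F$ otherwise. Define $M'$ likewise, and write
\[
A=-\mu K_Y+bF-\sum m_iE_i,\qquad \mu=\frac{AM}{-KM}>0 .
\]
By (1), $A$ is positive on the curves contracted by $X\to Y$. Hence $m_i>0$, and $m_j<m_i$ whenever $E_j$ is infinitely near to~$E_i$. Since $-KM\le9$, we can choose a structure with the least $\mu$ and, among those, with the least~$\sum m_i$. We claim that all $m_i\le\mu$ and that $b\ge0$.

Suppose that $\lambda=\max m_i>\mu$. The maximum is attained on an orbit of points of~$Y$. Let $Z$ be the blow-up of this orbit, with exceptional divisor~$E$. Then
\[
-\lambda K_Z=A_Z-(\lambda-\mu)K_Y-bF .
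\]
If $S$ is a point, this gives $K_Z^2>0$. By (2), $A_Z$ is then positive on all curves, so $Z$ is a Del Pezzo surface. Its second equivariant extremal contraction gives a Mori structure whose class $M_1$ satisfies $M_1E>0$. Then $(A+\mu K)M_1=(\mu-\lambda)EM_1<0$, contradicting the choice of~$\mu$. If $S=\PP^1$, then by (1) the class $-K_Z$ is positive on all vertical curves. So the points of the orbit lie in distinct smooth fibers. The elementary transformation at these points keeps $\mu$ and replaces $\lambda$ with $2\mu-\lambda<\lambda$, again a contradiction.

If $b<0$, then $-\mu K_Y=A_Y+|b|F$, and the same argument shows that $Y$ is a Del Pezzo surface. Its second contraction has $(A+\mu K)M_1=bFM_1<0$. This proves the claim.

Thus, in
\[
A+\mu K=bF+\sum(\mu-m_i)E_i,\qquad A+K=aF'+\sum(1-\varepsilon_j)E'_j,
\]
all terms are effective on both surfaces. The class $M'$ is nef on $X'$ and orthogonal to $A+K$, so $\mu\le1$. The class $M$ is nef on $X$ and orthogonal to $A+\mu K$, so $\mu\ge1$. Hence $\mu=1$, and $M$ is orthogonal to $F'$ and to all~$E'_j$. Being invariant, it is proportional to~$M'$. So $S\cong S'$, and $F=F'$ in the conic bundle case.

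Consider the classes $E$ with $E^2=KE=-1$ and $EM=0$. If $S$ is a point, they are the $E_i$, because $K_Y^\perp\subset\Pic Y$ is even and negative definite. If $S=\PP^1$, they are the $E_i$, the $F-E_i$, and the components of the singular fibers of~$Y$. On classes of the last two kinds $A$ is at least~$1$. Hence each $E'_j$ is one of the~$E_i$. Comparing the ranks of the invariant lattices, we see that the two sets coincide. On both surfaces the orbits can be blown up in the order of decreasing~$m_i$. \qed

\subsection{Fixed components}
From now until Section~\ref{s-examples}, $G$ is cyclic with generator~$g$. Theorem~\ref{mori} gives two sequences of blow-downs. Let $Z$, $Z'$ be corresponding terms. Equivariant and $k$-linear bundles on $Z$ are those on $X$ that have degree zero on the exceptional classes. So $f$ gives a bijection $L\mapsto L'$ between bundles on $Z$ and~$Z'$, with $\chi(L)=\chi(L')$.

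\begin{proposition}\label{psi}
There are equivariant bijections $\psi\colon\CS(Z)\to\CS(Z')$, induced by $f$ when $Z=X$, with the following properties.
\begin{enumerate}
\item For each $k$, $\psi$ takes components of $Z^k$ to components of $Z'^k$. It preserves inclusions, classes of complex curves, and classes modulo~$2$ of real components.
\item It preserves the eigenvalues of holomorphic elements.
\item It preserves the weights of $k$-linear bundles if $k$ is holomorphic or its order is a power of~$2$.
\item Let $Z_1\to Z$, $Z'_1\to Z'$ be one step, with corresponding centers $p$, $p'$ and exceptional curves $E$, $E'$. Then $p$ and $p'$ have the same stabilizer $H$ and, if $H\ne1$, lie in corresponding components of $Z^H$ and~$Z'^H$. The bijection $\psi_1$ for $Z_1$ agrees with $\psi$ on strict transforms, and it takes components contained in $E$ to components contained in~$E'$.
\end{enumerate}
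\end{proposition}

\begin{proof}
For $Z=X$ use Lemma~\ref{index}. Suppose that $\psi_1$ is constructed. The stabilizer $H$ of $p$ is that of the class $E=E'$. The linearization of $\OO(E)$ given by its canonical section is the only one with $\chi=1$, so it corresponds to that of $\OO(E')$. Let $1\ne k\in H_0$. The weight of $\OO(E)$ on a component of $Z_1^k$ is $1$, unless the component lies in~$E$. In that case it is the eigenvalue of $k$ on the normal line to $E$, which is different from~$1$. Hence $\psi_1$ respects the components contained in $E$, and these determine the eigenvalues of $k$ at~$p$.

The set $\CS(Z)$ consists of the images of the components not contained in the exceptional curves, together with the orbit of $p$ if $p$ is an isolated fixed point of some holomorphic element. This defines~$\psi$. If $p$ is not isolated in $Z^k$, its component is the image of the only component of $Z_1^k$ that has odd intersection with~$E$. This gives (1), (2), and~(4).

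Property (3) is inherited from $Z_1$ by each component of $Z^k$ that is the image of a component of~$Z_1^k$. The only other case is that of a center $p$ fixed by an anti-holomorphic $k$ of order $2^s\ge4$. Then the involution of $G$ acts on $T_pZ$ as $-1$, so $E$ is a fixed curve. Its strict transform in $X$ is a $k$-invariant sphere, which $f$ maps onto the strict transform of~$E'$. The pull-back of a $k$-linear bundle restricts to this sphere as a product bundle, and its character is the weight at~$p$.
\end{proof}

\section{Conic Bundles}\label{s-conic}

\begin{proposition}\label{conic}
Let $X$, $X'$ be generic, and let $Y$, $Y'$ be conic bundles as in Theorem~\ref{mori}, with $Y'$ $G$-minimal. Then there is a deformation from $Y$ to $Y'$ inducing~$\psi$.
\end{proposition}

The base $B$ of $Y$ is the projective line associated with $H^0(F)=\chi(F)$. So the two bases are equivariantly isomorphic, compatibly with the weights of~$\OO(F)$.

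The number of singular fibers is $0$ or at least~$3$ (cf.~\cite{Is1}). Indeed, if it were $1$ or $2$, then $Y'$ would have a section $D$ with $D^2=-a<0$. It is not invariant, since some element interchanges the components of a singular fiber. Any other section $D_1$ in its orbit satisfies $2a+2DD_1=-(D-D_1)^2\le2$. So the orbit would consist of disjoint $(-1)$-curves.

\subsection{Ruled surfaces}
Let $Y=\Sigma_a$ and $Y'=\Sigma_{a'}$ be geometrically ruled. By Lemma~\ref{curves}, the class of a negative section of either surface is effective on the other, so $a=a'$. If $a=0$, the representations $\chi(L)$ of the two rulings determine the action.

If $a>0$, let $D$ be the negative section. With its canonical linearization, $\chi(\OO(D))$ contains the trivial representation positively, by Lemma~\ref{curves}. No other linearization has this property, so $\OO(D)$ corresponds to $\OO(D')$. By averaging, $Y=\PP(\OO\oplus\OO_D(D))$ equivariantly. The bundle $\OO_D(D)$ is determined by the character $\chi(D+aF)-\chi(aF)$.

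In both cases we get an equivariant isomorphism $Y\to Y'$ that takes each $\tilde G$-bundle $L$ to~$L'$. If $k$ is holomorphic, the components of $Y^k$ are distinguished by the weights. If it is not, $Y^k$ is connected or empty. So the isomorphism induces~$\psi$.

\subsection{Singular fibers}
Assume now that there are at least three singular fibers. Let $N\subset G_0$ be the kernel of the action on~$B$. The generator acts on $B$ as $t\mapsto\zeta t$ or $t\mapsto\zeta/\bar t$. If $G_0\ne N$, call the two fixed points of $G_0$ the \emph{poles}. If some element acts on $B$ as a reflection, call its fixed circle the \emph{mirror}. In that case $|G_0/N|$ is odd, and the points of the mirror have a common stabilizer $\langle c\rangle$ with $N=\langle c^2\rangle$. All other points are \emph{ordinary}; their stabilizer is~$N$.

Near each fiber the action of its stabilizer can be linearized, and near a singular one $Y$ has the affine equation $xy=t$. (Trivialize the direct image of $\OO(-K)$ equivariantly and apply the equivariant Morse lemma.) A generator of the stabilizer interchanges the components of a singular fiber. So it has one of the following forms:
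\[
\begin{array}{lll}
\text{ordinary:}&(x,y)\mapsto(y,x),&\text{so that }|N|=2;\\
\text{polar:}&(x,y)\mapsto(y,\zeta x),&t\mapsto\zeta t;\\
\text{mirror:}&(x,y)\mapsto(\kappa\bar y,\bar\kappa\bar x),&|\kappa|=1.
\end{array}
\]
If $N\ne1$, its fixed curve $C$ is a double covering of~$B$. It is branched at the singular fibers whose components $N$ interchanges. There are three cases.
\begin{itemize}
\item[I.] $N=1$.
\item[II.] $N\ne1$ and $C$ consists of two sections.
\item[III.] $|N|=2$ and $C$ is connected.
\end{itemize}
In cases I and II there is no ordinary singular fiber, so there is one on the mirror. Then $G_0$ has odd order (case I) or preserves each section (case II), and all singular fibers are on the mirror.

On a smooth fiber over the mirror, $c$ acts as $x\mapsto\kappa/\bar x$ with $|\kappa|=1$. If $N\ne1$, we put $x=0$ on a chosen sheet of $C$; the other choice gives~$\bar\kappa$. Call $\kappa$ the \emph{label}. It is locally constant and changes sign at each singular fiber. It equals $\pm1$ in case I and $\pm i$ in case~III.

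\subsection{Cyclic order}
The classes of their components give an equivariant bijection between the singular fibers of $Y$ and~$Y'$. The next lemma generalizes the invariance of the cyclic order of real components found in~\cite{DK}.

\begin{lemma}\label{order}
This bijection preserves, up to reversal, the cyclic order of the singular fibers on the mirror. In cases \textup{I} and \textup{II} it preserves the labels, the sheets of $C$ being matched by~$\psi$.
\end{lemma}

\begin{proof}
Number these fibers consecutively. Let $p_j$ be the node and $e_j$ a component of the $j$-th fiber. If $N\ne1$, then $p_j$ is the only fixed point of $N$ at which the canonically linearized bundle $\OO(e_j)$ has nontrivial weight. So $\psi(p_j)=p'_j$. If $N=1$, then $p_j$ lies in the only real component that has odd intersection with $e_j$, so these components correspond.

Let $c^m$, with $m$ odd, be a power of $c$ whose order is a power of~$2$. By Proposition~\ref{psi}(3), corresponding $c^m$-linear bundles have the same weights $w_j$ at $p_j$ and~$p'_j$.

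Over the arc from the $j$-th fiber to the next one, the circles $|x|=1$ sweep out an invariant sphere through $p_j$ and~$p_{j+1}$. (If $N=1$ and the label is $-1$, take any family of invariant circles joining the two vanishing cycles.) The map $c$ rotates this sphere by the label $\kappa_j$ of the arc. Its class is $\pm(e_j-e_{j+1})$, provided that the components are chosen on the same side of the circles. Hence, with a universal sign,
\begin{equation}\label{weights}
w_{j+1}/w_j=\kappa_j^{\pm mL(e_j-e_{j+1})}.
\end{equation}
The class $L=e_a-e_b$ is fixed by the ordinary, untwisted, action of $c$ in cohomology. So it is the class of a $c^m$-linear bundle. Multiply the relations~\eqref{weights} along an arc and use $\kappa_j=-\kappa_{j-1}$. For $i,j\notin\{a,b\}$, we find that $w_i=w_j$ if and only if the pair $\{a,b\}$ does not separate the pair~$\{i,j\}$. This relation determines the cyclic order up to reversal.

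In cases I and II there are at least three fibers on the mirror. Taking $L=e_j-e_b$ with $b\ne j,j+1$, we recover $\kappa_j^m$ from~\eqref{weights}. We also know $\kappa_j^2$, which is $1$ or the normal eigenvalue of $c^2$ along the chosen sheet. As $m$ is odd, this determines~$\kappa_j$.
\end{proof}

\subsection{Proof of Proposition~\ref{conic}}
We construct an equivariant diffeomorphism $Y\to Y'$ inducing $\psi$ that is holomorphic on each smooth fiber and near the singular fibers.

\subsubsection*{Step 1: the base}
The weights of $\OO(F)$ tell over which pole a fixed component lies. A polar fiber is singular if and only if the fixed set of $G_0$ in it is a single point. So corresponding poles have fibers of the same kind.

By Lemma~\ref{order}, there is an equivariant orientation preserving diffeomorphism $\beta\colon B\to B'$ that matches the poles, induces our bijection on the mirror, and takes ordinary singular values to ordinary ones. Indeed, if $G_0\ne N$, the bijection commutes with a rotation of order at least~$3$, so it cannot reverse the mirror. If $G_0=N$, a reversal is realized by $t\mapsto1/t$. We take $\beta$ holomorphic near the poles and the singular values.

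\subsubsection*{Step 2: the curve $C$}
In cases II and III we lift $\beta$ to an equivariant map $\gamma\colon C\to C'$ that preserves the labels and agrees with $\psi$ on the members of $\CS(Y)$ contained in~$C$. In case II this is Lemma~\ref{order}.

In case III, two equivariant double coverings with the same branch set differ by a character $G/N\to\{\pm1\}$. This character is trivial on $G_0/N$: over an unbranched pole the two actions on the sheets agree, and a branched pole forces $|G_0/N|$ to be odd. It is also trivial on $c$, which always interchanges the sheets. If it is nontrivial, then $B/G=\R\PP^2$ and there are ordinary branch points. We then modify $\beta$ by sliding an orbit of them along a one-sided loop in~$B/G$, which makes the character trivial.

The lift $\gamma$ now exists. It preserves all labels or reverses all of them, and the latter is corrected by the deck translation. Finally, if a pole is unbranched, there are ordinary branch points. Sliding an orbit of them around this pole in $B/G$ interchanges the two points of $C$ over it, without affecting the mirror or another orbit of poles. So we can make $\gamma$ agree with~$\psi$.

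\subsubsection*{Step 3: special fibers}
Over small disks around the poles and singular values, choose equivariant isomorphisms that cover $\beta$ and induce $\gamma$ and~$\psi$. They exist by the local forms above. On the mirror the form is determined by the labels, and at a smooth polar fiber by the eigenvalues at the fixed points. At an ordinary or polar singular fiber we may compose with the automorphisms $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(ay,x/a)$, where $a^2\zeta=1$ (with $\zeta=1$ in the ordinary case). These realize, independently, the deck translation of $C$ at a branch point and the interchange of the two components.

\subsubsection*{Step 4: the remaining fibers}
Let $O$ be the quotient by $G$ of the complement of these disks. We need a section, prescribed on the boundaries of the disks, of the bundle over $O$ of isomorphisms $Y_t\to Y'_{\beta(t)}$ inducing~$\gamma$. Its fiber is $PGL_2(\C)$ in case I and $\C^*$ otherwise. Along the mirror the section must commute with~$c$.

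Suppose that there is a mirror. In cases II and III, the isomorphisms commuting with $c$ form a circle. In case I, over an arc with label $-1$, they form a copy of~$SO(3)$. Both are deformation retracts of the whole fiber, so such an arc imposes no condition up to homotopy. Over an arc with label $+1$ in case I they form a copy of $PGL_2(\R)$, which has two components. The section extends over such an arc after composing, if necessary, with $(x,y)\mapsto(y,x)$ at one of its ends. Thus $O$ has a boundary arc free of conditions. It collapses from that arc onto a graph containing the rest of the boundary. Since the fiber is connected, the section exists.

If there is no mirror, we are in case III and there is an ordinary branch point. The local system $\pi_1(\C^*)$ has monodromy $-1$ around this point, so the obstruction lies in $H^2(O,\partial O;\pi_1(\C^*))=\Z_2$. Over the boundary circle around this point, the sections $1$ and $-1$ differ by the generator of $H^1=\Z_2$, which maps onto this group. So we can kill the obstruction by composing the local isomorphism there with the generator of~$N$.

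\subsubsection*{Step 5: the deformation}
Every member of $\CS(Y)$ is a component of $C$, a node on the mirror, a real sphere through such nodes, or lies in a polar fiber. So the resulting diffeomorphism induces~$\psi$. It gives two invariant complex structures on $Y$, which agree on the smooth fibers and near the singular ones. Away from the singular fibers, each is defined by an invariant conformal structure on $B$ and an invariant $PGL_2(\C)$-connection. These data can be chosen equal near the singular values. Join them linearly. All the intermediate almost complex structures are integrable, since $\dim_\C B=1$. \qed

\section{Other Minimal Surfaces}\label{s-other}

\begin{proposition}\label{dp}
Let $Y$, $Y'$ be Del Pezzo surfaces as in Theorem~\ref{mori}, and assume that $g$ is not a real structure. Then there is a deformation from $Y$ to $Y'$ inducing~$\psi$.
\end{proposition}

We use the standard descriptions of Del Pezzo surfaces and their automorphisms, see~\cite[Chapter~8]{Do}. Let $d=K_Y^2$, and write $e$ for the Euler characteristic. By the Lefschetz formula, the trace of $k$ on $K^\perp\subset\Pic Y$ is
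\begin{equation}\label{lef}
\tr k=e(Y^k)-3\quad(k\in G_0),\qquad \tr k=1-e(Y^k)\quad(k\notin G_0).
\end{equation}
The sum of all these traces is zero, and $g$ has no eigenvalue $1$ on~$K^\perp$.

In each case we first put $Y$ and $Y'$ into one connected family. Then $\psi$ becomes an equivariant permutation of $\CS(Y)$ that preserves the inclusions, the eigenvalues, and the weights of $-K$ for holomorphic elements. We realize it by automorphisms and loops in the family. Below, $\omega=e^{2\pi i/3}$.

\subsection{Holomorphic maps of hypersurfaces}
Let $g$ be holomorphic and $d=1$, $2$, $3$, or~$8$. Then $Y$ is a hypersurface of degree $\delta=6$, $4$, $3$, or $2$ in $\PP(1,1,2,3)$, $\PP(1,1,1,2)$, $\PP^3$, or $\PP^3$, respectively. Here $\OO(1)=-K$, except that $\OO(1)=-K/2$ for $d=8$. The representations $H^0(\OO(m))=\chi(\OO(m))$ are the same for $Y$ and~$Y'$. They determine the characters of the coordinates and of the equation. So we may assume that $g$ is diagonal and that both equations lie in one space $V$ spanned by monomials. Its smooth members form a connected family, so we take $Y=Y'$ general in~$V$. Then $\psi$ preserves the weights of~$\OO(1)$.

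For $k\ne1$, the part of $Y^k$ with a given weight is $Y\cap\Lambda$, where $\Lambda$ is a coordinate subspace. It is connected or empty, unless $\Lambda$ is a line not contained in~$Y$. Consider such a line, and let $r$ be the order of the action of $G$ on it. If $r=1$, then $V$ contains all monomials of degree $\delta$ in the two variables, and $Y$ misses the vertices of~$\Lambda$. If $r>1$, the vertices that lie in $Y$ are fixed by $g$ with distinct weights, so $\psi$ fixes them. The other points of $Y\cap\Lambda$ are the roots of $P_\Lambda(u^r)$. Here $u$ is the toric coordinate on $\Lambda$, and $P_\Lambda$ is a polynomial, of degree $s$ say, whose coefficients are among the coordinates of~$V$. Discard the lines with $s=0$. Then $\psi\in\prod_\Lambda\Z_r\wr\mathfrak S_s$, and we show that this product is the monodromy group.

The inner coefficients of the polynomials $P_\Lambda$ are all independent. Varying them realizes the kernel of the sum map to $\prod_\Lambda\Z_r$. Form the graph whose edges are the lines $\Lambda$ and whose vertices are their extreme monomials. Rotating the extreme coefficients realizes the image of the incidence map of this graph in~$\prod_\Lambda\Z_r$. This map is onto if, for each prime $\ell$, the edges with $\ell\mid r$ form a forest.

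Suppose that they contain a cycle. Its vertices are pure powers of the variables, one of which has weight~$1$. For an edge of the cycle joining variables of weights $w$ and $w'$, one has $r\mid\delta/ww'$. Consider the two edges $\Lambda$, $\Lambda'$ at a vertex of weight~$1$. Their orders $r$, $r'$ are both divisible by $\ell$. They both divide $2$, $3$, or $4$, or else one divides $6$ and the other is $2$ or~$3$. In all cases one divides the other, say $r'\mid r$. Since $G$ is cyclic, an element $k$ defining $\Lambda$ then fixes $\Lambda'$ pointwise. It has the same weight on both lines, as they meet at a smooth point. Hence $\Lambda'\subset\Lambda$, a contradiction.

\subsection{Degree at least five}
For $d=9$, the action is determined by $H^0(\OO(1))$. Fixed components of holomorphic elements are distinguished by the weights of $\OO(1)$, and the other fixed sets are connected or empty.

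For $d=8$ it remains to treat an anti-holomorphic~$g$. Write $Y=S^2\times\overline{S^2}$ and $g(u,v)=(v,Ru)$. Here $R\ne1$ is a rotation, whose angle is determined by the eigenvalues of~$g^2$. The set $\CS(Y)$ consists of the connected real part, if there is one, two points fixed by $g$, and two points interchanged by~$g$. The automorphism $(u,v)\mapsto(-v,-Ru)$ interchanges the first two points and fixes the last two. The last two have different eigenvalues unless $R^2=1$. In that case, a half-turn reversing the axis of $R$, applied to both factors, interchanges them.

For $d=6$, the map $g$ rotates the hexagon of lines with order~$6$. On the complementary torus it is a translation composed with $w$ or with $w\circ\mathrm{conj}$, where $w$ is a group automorphism of order~$6$. Since $w$ has no eigenvalue $\pm1$, there is a fixed point, so the action is unique. In the holomorphic case $\CS(Y)$ consists of three orbits, of lengths $1$, $2$, and~$3$, and $\psi$ is induced by a power of~$g$. In the other case it consists of the compact torus and the three fixed points of~$w^2$. These are permuted arbitrarily by $w$ and the translations by them, all of which commute with~$g$.

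For $d=5$, the map $g$ is a $5$-cycle in $\mathfrak S_5$, possibly composed with the standard real structure, whose real part is connected. The two fixed points of a $5$-cycle have eigenvalues $\zeta^{\pm1}$ and $\zeta^{\pm2}$, where $\zeta=e^{2\pi i/5}$. So $\psi$ is trivial.

\subsection{Degree four}
The surface is given by $\sum x_i^2=\sum\lambda_ix_i^2=0$ and is determined by the five points $\lambda_i\in\PP^1$. The map $g$ acts on $K^\perp=D_5$ as a signed permutation with an even number of sign changes, all of whose cycles are negative. So the five points form orbits of lengths $(4,1)$, $(3,2)$, or $(2,1,1,1)$. A holomorphic map of $\PP^1$ allows only the first type, and an anti-holomorphic one only the last two.

In the first case, $Y$ and $Y'$ are given by pairs of quadrics with the same characters, so they lie in a connected family. The map $g$ has order $8$, and $g^4$ changes the sign of one coordinate and fixes an elliptic curve. By~\eqref{lef}, $g$ has two fixed points and $g^2$ has two more, which $g$ interchanges. The eigenvalues of $g$ on $H^0(-K)$ are distinct, so its fixed points have distinct weights. Hence $\psi$ is induced by $1$ or~$g$.

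In the other two cases, $(Y,g)$ is determined by the action on $(\PP^1,\{\lambda_i\})$. Indeed, two signed permutations with the same underlying permutation and all cycles negative are conjugate by a sign change. This sign change can be taken even, because $-1$ is central and odd. Let $\{\lambda_3,\lambda_4\}$ be the orbit of length two. The involution $\iota\in G$ changes the signs of $x_3$ and $x_4$, and it has four fixed points.

For the type $(2,1,1,1)$, we have three real points and a conjugate pair, so the family is connected. The map $g$ has order $4$, and by~\eqref{lef} it fixes all four points. Sign changes of $x_0,x_1,x_2$ commute with $g$ and act on these points as the regular Klein group. Any permutation of $\lambda_0,\lambda_1,\lambda_2$ is realized by a real M\"obius map followed by a motion of the conjugate pair. This gives all automorphisms of the Klein group, and hence all of~$\mathfrak S_4$.

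For the type $(3,2)$, the action is unique and $g$ has order~$12$. The surface can be written as
\[
x_0^2+\omega x_1^2+\bar\omega x_2^2+x_3^2=x_0^2+\bar\omega x_1^2+\omega x_2^2+x_4^2=0,
\]
where $g^4$ permutes $x_0,x_1,x_2$ cyclically and has eigenvalues $1,\omega,\omega,\bar\omega,\bar\omega$. It fixes one of the four points of $Y^\iota$ and permutes the other three. It also fixes two points on each of its two eigenlines. These last four points form one $G$-orbit, and $\iota$ interchanges the two on each line. So $\psi\in\Z_3\times\Z_2$ is induced by an element of~$G_0$.

\subsection{Anti-holomorphic maps in degree at most three}
The spectrum of $g^2$ on $H^0(-K)$ is the same for $Y$ and~$Y'$. It is symmetric under conjugation, and $-1$ has even multiplicity in it. Invariant equations now form a real affine space, and we need the following observation.

\begin{lemma}\label{codim}
Let $W$ be a semialgebraic set in a real affine space of equations with direction space~$V$. Suppose that each $\Phi\in W$ has a singular point $P$ for which the evaluation $V\to\C$ at $P$ is onto. Then $W$ has codimension at least~$2$.
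\end{lemma}

\begin{proof}
Stratify $W$ so that $P$ depends smoothly on $\Phi$. Differentiating $\Phi(P)=0$ shows that all vectors tangent to a stratum vanish at~$P$.
\end{proof}

\subsubsection*{Degree $3$}
An element of $W(E_6)$ without eigenvalue $1$ has one of the characteristic polynomials $\phi_3^3$, $\phi_3\phi_6^2$, $\phi_9$, $\phi_3\phi_{12}$, $\phi_2^2\phi_3\phi_6$, where $\phi_n$ is cyclotomic~\cite{Ca}. In the first four cases, $G_0$ contains an element $k$ of order $3$ and trace $-3$, so $e(Y^k)=0$. But the spectrum of $k$ on $H^0(-K)$ is $(1,1,\omega,\bar\omega)$ or $(\omega,\omega,\bar\omega,\bar\omega)$, which gives $e(Y^k)\ge2$ or $e(Y^k)\ge4$, respectively. So we are in the last case, and $g$ has order~$6$. By~\eqref{lef}, $e(Y^{g^2})=3$, so $g^2$ has the first spectrum. Also by~\eqref{lef}, the real part of $g^3$ has Euler characteristic $3$, so it is $\R\PP^2\sqcup S^2$.

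Choose coordinates $x,y\in\R$ and $z\in\C$ on $\R\PP^3$ in which $G_0$ rotates $z$ and the point $x=z=0$ lies inside the sphere. The equation is then an invariant cubic with three distinct real roots $y$ for each $(x,z)\ne0$. Such cubics with positive leading coefficient form a connected open set. Indeed, after a shift of $y$ and a scaling they have the form $y^3-Qy+R$, with $Q$ positive definite and $R$ in the convex set $27R^2<4Q^3$.

These cubics have no real singular points. A nonreal point and its conjugate lie in different $G_0$-orbits, as $|G_0|$ is odd. The invariant cubics separate $G_0$-orbits in~$\PP^3$. So Lemma~\ref{codim} shows that the smooth members are connected. The set $\CS(Y)$ consists of the two real components and three points on the axis $z=0$, two of which lie on the sphere. The substitution $x\mapsto-x$ preserves the family and interchanges these two points.

\subsubsection*{Degree $2$}
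We can write $Y$ as $w^2=q(x,y,z)$ with $g=(\bar x,\nu\bar z,\bar y,\bar w)$, where $\nu$ has order $n=|G_0|\ge2$. Smoothness at $(0:1:0)$ forces $n\le4$. Smoothness at $(1:0:0)$ forces the coefficient of $x^4$ to be nonzero, and we normalize it to $\epsilon=\pm1$.

An anti-holomorphic element that is not an involution has fixed points only over $(1:0:0)$, so its trace is~$-\epsilon$. Holomorphic elements of orders $2$, $3$, $4$ have fixed sets of Euler characteristics $2$, $4$, $2$. So the sum of the traces is $6-2\epsilon$, $9-2\epsilon+\tr g^3$, or $4-4\epsilon$ for $n=2$, $3$, or~$4$. Hence $\epsilon=1$, and either $n=4$, or $n=3$ and the real part consists of four spheres.

If $n=4$, then
\[
q=x^4+ax^2yz+by^2z^2+cy^4+\bar cz^4,
\]
where $a$ runs over a real line on which $a^2\in i\R$, and $b\in i\R$. This quartic is singular only if $c=0$, $b^2=4|c|^2$, or $(b-a^2/4)^2=4|c|^2$, that is, only if $c=0$. So the family is connected. The set $\CS(Y)$ consists of an elliptic curve and two points, which $w\mapsto-w$ interchanges.

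If $n=3$, we can arrange that $g^3=(\bar x,\bar z,\bar y,\bar w)$ and
\[
q=x^4+ax^2yz+by^2z^2+x(y^3+z^3),\qquad a,b\in\R.
\]
The quartic is smooth if and only if $b\ne0$ and $p(x)=x^4+ax^2+2x+b$ has simple roots. The set $q\ge0$ consists of four disks, so it does not contain the real line $x=0$. Hence $b<0$. One disk surrounds $(1:0:0)$, and the other three are permuted cyclically. One of the three is therefore symmetric in the line $y=z$. This line meets two ovals, so $p$ has four real roots. Their sum is zero, and the signs of the coefficients show that three of them are positive. Such $p$ are parametrized by triples of distinct positive numbers up to order and scaling, so the family is connected.

Besides the spheres, $\CS(Y)$ contains two points over $(1:0:0)$, and the points over $(0:1:0)$ and $(0:0:1)$, which have different weights. So $\psi$ is induced by $G_0$ and $w\mapsto-w$.

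\subsubsection*{Degree $1$}
We can write $Y$ as $w^2=z^3+a(x,y)z+b(x,y)$ with $g=(\nu\bar y,\bar x,\bar z,\bar w)$, where $\nu$ has order $n=|G_0|\ge2$. Smoothness along $y=0$ requires $x^4$ in $a$, or $x^6$ or $x^5y$ in~$b$. So $n$ divides $4$ or~$6$. If $n=3$, then $g$ has one fixed point and $g^2$ has five. The sum of the traces is then $12+\tr g^3>0$, which is impossible. Hence $n=2$, $4$, or~$6$, and $g$ acts freely on $\PP^1/G_0$, where $\PP^1=\{(x:y)\}$.

The $G_0$-invariant sextics $b$ are all sextics for $n=2$. They are spanned by $x^5y$, $x^3y^3$, $xy^5$ for $n=4$, and by $x^6$, $x^3y^3$, $y^6$ for $n=6$. They separate the points of $\PP^1/G_0$, apart from the base points $xy=0$ for $n=4$. A singular point over a base point requires the complex coefficient of $x^4$ in $a$ to vanish. So Lemma~\ref{codim} shows that the smooth members are connected.

The involution $w\mapsto-w$ belongs to $G_0$. It fixes a connected curve and the point $x=y=0$. For $n=2$ there is nothing else in~$\CS(Y)$. For $n=4$ there are two more points, with different weights. For $n=6$ there is one more orbit, the four points $xy=z=0$. The weights distinguish $x=0$ from $y=0$, so $\psi$ acts on this orbit as the identity or as $w\mapsto-w$. This completes the proof of Proposition~\ref{dp}. \qed

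\section{Proof of the Main Theorem}\label{s-proof}

The condition is necessary. For real structures its sufficiency follows from~\cite{DK}, so assume that $g$ is not one. Deform $X$ and $X'$ to generic surfaces, and choose a Mori structure on $X'$ with $Y'$ $G$-minimal. Theorem~\ref{mori} gives a corresponding structure on~$X$. By Propositions~\ref{conic} and~\ref{dp}, there is a deformation from $Y$ to $Y'$ inducing~$\psi$.

We lift it one blow-up at a time, in the notation of Proposition~\ref{psi}(4). Suppose that a deformation from $Z$ to $Z'$ induces~$\psi$, and trivialize it equivariantly. It carries $p$ to a point with stabilizer $H$ in the component of $Z'^H$ through~$p'$. By~\eqref{strata}, this point can be moved to $p'$ without changing its stabilizer. Blowing up its orbit along the way gives a deformation from $Z_1$ to~$Z'_1$.

This deformation agrees with $\psi_1$ on the strict transforms, and it takes $E$ to~$E'$. A member of $\CS(Z_1)$ contained in $E$ is either $E$ itself or one of the two fixed points of $H_0$ on~$E$. These two points are distinguished by the weights of~$\OO(E)$. Hence the deformation induces~$\psi_1$, and the induction continues up to $X$ and~$X'$. \qed

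\section{Counterexamples}\label{s-examples}

\subsection{Local twists}\label{s-twist}
Let $\nu=e^{2\pi i/n}$ with $n\ge3$. Suppose that the stabilizer of a point $p$ is generated, in local coordinates, by $h=\diag(\nu,\bar\nu)$ and possibly by the coordinatewise conjugation. Put $j(x,y)=(\bar y,-\bar x)$. The real linear maps $j_\theta=\cos\theta+j\sin\theta$ commute with the stabilizer. So there is an equivariant diffeomorphism, isotopic to the identity, that is supported near the orbit of $p$ and equals $j_\theta$ near~$p$.

For $\theta=\pi/2$ it is anti-holomorphic near $p$, and for $\theta=\pi$ it is holomorphic there. In both cases it lifts to any sequence of blow-ups over the orbit of~$p$, with the centers replaced by their images. For $\theta=\pi$ the lift is a $K$-diffeomorphism.

Blow up $p$, and then one of the two fixed points of $h$ on the exceptional curve. Since $j$ interchanges the axes, the two choices give equivariantly diffeomorphic surfaces. For a union $W$ of fixed components of $h$, put
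\[
\alpha(W)=e\bigl(W\cap\{\det dh=\nu\}\bigr)-e\bigl(W\cap\{\det dh=\bar\nu\}\bigr).
\]
For one choice, the eigenvalues over $p$ are $(\nu^2,\nu^{-1})$, $(\nu^3,\nu^{-2})$, and $(\nu,\nu^{-3})$. So the fixed set over $p$ contributes $m=2$ to $\alpha$ if $n>3$, and $m=3$ if $n=3$. For the other choice it contributes~$-m$.

If $h$ fixes a curve with normal eigenvalue $\nu^{\pm1}$, blowing up $s$ points of this curve creates $s$ points with eigenvalues $(\nu,\bar\nu)$. Applying the above construction to each of them, we get diffeomorphic surfaces on which $\alpha$ takes $s+1$ different values.

\subsection{Proof of Theorem~\ref{sharp}(1)}
Let $n=|G_0|$. If $G=G_0$, apply this construction to $h=\diag(1,1,\nu)$ on $\PP^2$ and its fixed line. The number $\alpha(X^h)$ is a deformation invariant, and it changes sign under conjugation. As $s$ is arbitrary, we are done.

If $G\ne G_0$, each $G$-surface is isomorphic to its conjugate via~$g$. Let $Y$ be the conic bundle $xy=P(t)$, where $P$ is a real polynomial of degree $8$ with distinct real roots. Put
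\[
g(x,y,t)=(\kappa\bar y,\bar\kappa\bar x,\bar t),\qquad \kappa^2=\nu,\qquad h=g^2.
\]
Then $K_Y^2=0$, and $\Pic(Y)^G$ has rank~$2$. Blow up the node of one singular fiber, with exceptional class~$E_0$. The two fixed points $q_\pm$ of $h$ on $E_0$ are interchanged by~$g$. Let $q_+$ be the one with eigenvalues $(\nu^2,\bar\nu)$.

Over $q_+$, blow up successively the points with eigenvalues $(\nu^i,\bar\nu)$, $i=2,\dots,n-1$. The last exceptional curve is fixed by~$h$. Apply the construction of~\S\ref{s-twist} to $s$ general points of this curve. Make the conjugate blow-ups over~$q_-$. We obtain $s+1$ diffeomorphic $G$-surfaces with different values of $\alpha(W_+)$, where $W_+$ is the fixed set of $h$ over~$q_+$. It remains to show that a $K$-diffeomorphism between two of them preserves~$W_+$.

Write the pull-back of the fiber class as $F_1=-\mu K_Y+aF-\sum m_iE_i$. By Lemma~\ref{sw}, applied to $E_i$ and $F-E_i$, we have $0\le m_i\le2\mu$. The relations $F_1^2=0$ and $KF_1=-2$ give
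\[
\sum m_i^2=4\mu a=4\mu+2\mu\sum m_i .
\]
Hence $\mu=0$ and $F_1=F$. The two horizontal fixed curves of $h$ are then preserved as a pair. So is the class $E_0$, since it is the only invariant class with $E^2=KE=-1$ orthogonal to $F$ and to these curves. Finally, linearize $\OO(E_0)$ so that $\chi=1$. Then $W_+$ is the part of the fixed set on which its weight is~$\bar\nu$. \qed

\subsection{Proof of Theorem~\ref{sharp}(2)}
Let $\Z_3\times\Z_9$ act on $\PP^1\times\PP^1$ by multiplying the affine coordinates $t$ and $z$ by roots of unity of orders dividing $3$ and~$9$. Extend this action by the standard conjugation. Given $t_0,z_0,c\in\R^*$, put $u=t-t_0$ and blow up successively the orbits of the following points:
\begin{enumerate}
\item the point $(0,z_0)$;
\item the point $(t_0,0)$;
\item the origin $p$ of the chart $(x,y)=(z,u/z)$;
\item the origin of the chart $(x/y,y)$;
\item the point $x/y^2=z^3/u^2=c$ of the last exceptional curve.
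\end{enumerate}
Denote the result by $X(t_0,z_0,c)$. The point $p$ is as in~\S\ref{s-twist}, with $n=9$. The twist $j_\pi=-1$ changes the sign of~$x/y^2$. So $X(t_0,z_0,c)$ and $X(t_0,z_0,-c)$ are $K$-diffeomorphic. As $G_0$-surfaces they are joined by a path of values of $c$ in~$\C^*$.

We claim that every $G$-equivariant deformation of such a surface has the same form. The curves $t=\infty$ and $z=\infty$ persist, being fixed curves of $\Z_3$ and~$\Z_9$. They are rational, have square zero, and meet once. So their pencils define an equivariant birational morphism to $\PP^1\times\PP^1$, which varies continuously in families. The target has coordinates $(t,z)$ as above, unique up to real factors.

The exceptional classes are the classes with $E^2=KE=-1$ orthogonal to both curves. So they form the same $G$-set as before. None of them is $G$-invariant, so the point $(0,0)$ is not blown up. The stabilizers now force the orbit (1) to be that of a real point of $t=0$, and the others to lie over the orbit of a real point of $z=0$. By semicontinuity, each of the centers (3)--(5) remains infinitely near to the preceding one. The centers (3) and (4) are singled out by their eigenvalues, which are read from the weights of the exceptional classes as in the proof of Proposition~\ref{psi}. The center (5) is real and is not fixed by~$\Z_9$, so $c\in\R^*$. The surfaces of this form are thus closed under specialization. They are also stable under small deformations, since $(-1)$-curves are. This proves the claim.

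A rescaling $(t,z)\mapsto(at,bz)$ with $a,b\in\R^*$ multiplies $z_0c$ by $b^4/a^2>0$. Hence the sign of $z_0c$ is a deformation invariant, and it distinguishes the two surfaces. \qed

\begin{thebibliography}{CLW}

\bibitem[Ba]{Ba} D.~Baraglia, \emph{Equivariant Seiberg--Witten theory}, arXiv:2406.00642.

\bibitem[Ca]{Ca} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[Ch1]{Ch1} W.~Chen, \emph{Smooth $s$-cobordisms of elliptic $3$-manifolds}, J. Differential Geom. \textbf{73} (2006); arXiv:math/0403396.

\bibitem[Ch2]{Ch2} W.~Chen, \emph{$G$-minimality and invariant negative spheres in $G$-Hirzebruch surfaces}, J. Topol. \textbf{8} (2015); arXiv:1312.0848.

\bibitem[CLW]{CLW} W.~Chen, T.-J.~Li, W.~Wu, \emph{Symplectic rational $G$-surfaces and equivariant symplectic cones}, arXiv:1708.07500.

\bibitem[DIK]{DIK} A.~Degtyarev, I.~Itenberg, V.~Kharlamov, \emph{Finiteness and quasi-simplicity for symmetric $K3$-surfaces}, Duke Math. J. \textbf{122} (2004); arXiv:math/0207057.

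\bibitem[DK]{DK} A.~Degtyarev, V.~Kharlamov, \emph{Real rational surfaces are quasi-simple}, J. Reine Angew. Math. \textbf{551} (2002); arXiv:math/0102077.

\bibitem[Do]{Do} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem[DI]{DI} I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Algebra, arithmetic, and geometry, Vol.~I, Progr. Math. \textbf{269}, Birkh\"auser, 2009.

\bibitem[HKT]{HKT} T.~Holm, L.~Kessler, S.~Tolman, \emph{Equivariant cohomological rigidity for four-dimensional Hamiltonian $S^1$-manifolds}, arXiv:2412.14310.

\bibitem[Is1]{Is1} V.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Math. USSR-Izv. \textbf{14} (1980), 17--39.

\bibitem[Is2]{Is2} V.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

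\bibitem[KK]{KK} V.~Kharlamov, Vik.~Kulikov, \emph{Surfaces with DIF$\ne$DEF real structures}, arXiv:math/0507059.

\bibitem[OT]{OT} Ch.~Okonek, A.~Teleman, \emph{Seiberg--Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula}, arXiv:alg-geom/9603003.

\bibitem[We]{We} J.-Y.~Welschinger, \emph{Real structures on minimal ruled surfaces}, Comment. Math. Helv. \textbf{78} (2003); arXiv:math/0201158.

\end{thebibliography}

\end{document}
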